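\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}

\newtheorem{teor}{Theorem}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ce}{\mathbb{C}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\newenvironment{demo}{\noindent{\bf Proof.} }{\hfill$\blacksquare$\medskip}

\title{Bounding the number of zeros of a meromorphic function off a vertical line with one contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(s)$ be a meromorphic function with finitely many poles, and with finitely many zeros in $\Re s>a$. Under two growth conditions, a theorem of Vel\'asquez Casta\~n\'on bounds the number of zeros of $h(s)\pm h(2a-s)$ that are multiple or lie off the line $\Re s=a$. We prove the whole theorem by one application of Cauchy's theorem to a rectangle. The proof also gives the simplicity of the non-real zeros of $\zeta^*(s+\alpha)-\zeta^*(s-\alpha)$ for every $\alpha>1/2$, where $\zeta^*$ is the completed zeta function, and a sharp bound when $h(s)$ is not real on the real axis.
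\end{abstract}

\section{Motivation and notation}\label{notation}

The completed zeta function $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ is invariant under $s\mapsto 1-s$, and the Riemann hypothesis places its zeros on the line $\Re s=1/2$. For several related functions the corresponding assertion is a theorem. P.~R.~Taylor \cite{taylor} proved it for the non-real zeros of $\zeta^*(s+\frac12)-\zeta^*(s-\frac12)$, and Lagarias and Suzuki \cite{ls} for certain integrals of Eisenstein series. These examples have the form
$$ f(s)=h(s)\pm h(2a-s), $$
with $a\in\re$ and $h(s)$ meromorphic. We call $\Re s=a$ the {\it critical line}.

When $h(s)$ is entire, of suitable growth, and {\it stable}, meaning zero-free in $\Re s\geq a$, the Hermite--Biehler theorem shows that the zeros of $f(s)$ are simple and on the critical line (cf.\ \cite[Lecture 27]{levin}, \cite[Lemma 2.2]{lagarias}). The main result of Vel\'asquez Casta\~n\'on \cite[Th\'eor\`eme 4]{vc}, which is Theorem \ref{main} below, allows $h(s)$ finitely many poles and finitely many zeros in $\Re s>a$, and bounds the number of exceptions they cause. His proof compares two counts that may both tend to infinity. The zeros on the line are counted from below through the phase of $h(s)$, and all the zeros are counted by applying the argument principle to $f(s)$ and to $h(s)$. The error term is then removed by Littlewood's lemma and an average over the height.

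We know of no other proof of the full statement. Suzuki \cite{suzuki} bounds the number of zeros off the line for one family built from $\zeta^*(2s)$. Klinger-Logan \cite{kl} treats the stable case by means of a self-adjoint Friedrichs extension; one version of that preprint also admits finitely many real zeros of $h(s)$, under a sign condition on residues.

The proof given here looks only at the exceptional zeros. The quotient $g=f/h$ has non-negative real part on the critical line. If there were too many exceptional zeros, a rational weight, positive on the line, would turn $g$ into a function holomorphic in $\Re s\geq a$ and of size $O(|s|^{-2})$ far to the right. The integral of that function along the line would have to vanish while having positive real part. Multiple zeros and zeros off the line are handled by the same weight. No argument principle, Littlewood's lemma, Phragm\'en--Lindel\"of theorem, perturbation of zeros or operator theory is needed.

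The ingredients have precedents. Building a weight from hypothetical zeros, so that a positive integral is forced to vanish, is the classical way to locate the zeros of orthogonal polynomials \cite[\S 3.3]{szego}. For the present problem, the closest computation is in \cite{kl}, where $|g|^2$ is integrated by residues against the reciprocal of a quadratic. Counting a boundary point of order $m$ as $\lfloor m/2\rfloor$ is familiar from Pontryagin's theorem on operators in an indefinite metric \cite{pontryagin} and from Bolotnikov's boundary uniqueness theorems for Schur and generalized Schur functions \cite{bol1,bol2}; our Lemma \ref{key} is an inequality of that kind. Rational factors shaped like our weight occur in the factorization of generalized Nevanlinna functions \cite{dlls}, and the Gaussian convergence factor is the usual device of Phragm\'en--Lindel\"of arguments. None of these results is used in the proof.

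\medskip
We write $s=\sigma+i\tau$ and keep the notation of \cite{vc}; references to that paper are to its 2007 arXiv version. Zeros and poles are counted with multiplicity unless otherwise stated. For a meromorphic function $g\not\equiv0$, let $N_{g,\sigma>a}$, $n_{g,\sigma>a}$ and $P_{g,\sigma>a}$ be the numbers of its zeros, real zeros and poles in $\sigma>a$. If $g$ is holomorphic on the critical line, let $n_{g,\rho}\geq0$ be its order of vanishing at a point $\rho$ of that line, and put
$$ M_{g}=\sum_{\Re\rho=a}\Bigl\lfloor \frac{n_{g,\rho}}{2}\Bigr\rfloor . $$
Only multiple zeros contribute to $M_g$. A priori these counts may be infinite. Finally, $N(T)$ counts the zeros of $f(s)$ with $0<\tau<T$, $N_0(T)$ counts those among them on the critical line, and $N_0'(T)$ counts the latter without multiplicity.

All the analysis is in \S\ref{halfplane}, and the theorem is deduced in \S\ref{principal}. In \S\ref{translates} and \S\ref{nosymmetry} we settle two points left open in \cite{vc}, on translates of $\zeta^*(s)$ and on functions without real symmetry.

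\section{Zeros in a closed half-plane}\label{halfplane}

\begin{lema}\label{key}
Let $a\in\re$, and let $g(s)$ be meromorphic on $\ce$, with no pole on $\sigma=a$ and finitely many poles in $\sigma>a$. Assume that
\begin{enumerate}[\upshape (A)]
\item $\Re g(a+i\tau)$ is non-negative for all $\tau\in\re$, and not identically zero;
\item $g(s)$ is bounded in some half-plane $\sigma\geq\sigma_0$;
\item for every $X>0$ there are $K>0$ and sequences $T_n,T_n^*\to+\infty$ such that $|g(s)|\leq Ke^{K|\tau|}$ whenever $a\leq\sigma\leq a+X$ and $\tau\in\{T_n,-T_n^*\}$.
\end{enumerate}
Then
$$ N_{g,\sigma>a}+M_g\leq P_{g,\sigma>a}. $$
\end{lema}

\begin{demo}
After a translation, $a=0$. Let $\beta_1,\dots,\beta_k$ be the poles of $g(s)$ in $\sigma>0$, repeated according to multiplicity, and suppose that the inequality fails. We can then list $k+1$ zeros $\rho_0,\dots,\rho_k$ of $g(s)$ in $\sigma\geq0$, a zero of order $m$ appearing at most $m$ times if it lies in $\sigma>0$, and at most $\lfloor m/2\rfloor$ times if it lies on $\sigma=0$. Put
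$$ W(s)=\frac{\prod_{j=1}^{k}(\beta_j-s)(\ovl{\beta_j}+s)}{\prod_{j=0}^{k}(\rho_j-s)(\ovl{\rho_j}+s)},
\qquad G(s)=g(s)W(s). $$
The function $G(s)$ has three properties.
\begin{enumerate}[1)]
\item {\it It is holomorphic in $\sigma\geq0$.} The numerator of $W$ cancels the poles of $g$. In $\sigma\geq0$, the factor $(\rho_j-s)(\ovl{\rho_j}+s)$ vanishes only at $\rho_j$, to order one if $\Re\rho_j>0$ and to order two if $\Re\rho_j=0$. By the choice of the list, the zeros of $g$ cancel these factors.
\item {\it $\Re G(i\tau)$ is non-negative and not identically zero.} For $s=i\tau$ and $w\in\ce$ we have $(w-s)(\ovl w+s)=|w-s|^2$. Thus $W(i\tau)$ is finite and positive for all but finitely many $\tau$, and the claim follows from (A) and continuity.
\item {\it There are $C>0$ and $b\geq1$ such that $|G(s)|\leq C|s|^{-2}$ for $\sigma\geq b$.} This follows from (B), since $W$ has numerator of degree $2k$ and denominator of degree $2k+2$.
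\end{enumerate}

Fix $X\geq b$, take the sequences given by (C), and apply Cauchy's theorem to $G(s)e^{s^2/X^2}$ on the rectangle
$$ 0\leq\sigma\leq X,\qquad -T_n^*\leq\tau\leq T_n. $$
There $|e^{s^2/X^2}|\leq e^{1-\tau^2/X^2}$. On the horizontal sides the integrand is $O(e^{K|\tau|-\tau^2/X^2})$ for large $n$, so their contribution tends to $0$ as $n\to\infty$. The right side contributes, in absolute value, at most
$$ eC\int_{-\infty}^{+\infty}\frac{d\tau}{X^2+\tau^2}=\frac{\pi eC}{X}. $$
For the left side we therefore have
$$ \biggl|\int_{-T_n^*}^{T_n}G(i\tau)\,e^{-\tau^2/X^2}\,d\tau\biggr|\leq\frac{\pi eC}{X}+o(1)\qquad(n\to\infty). $$
Take the real part of this integral and let $n\to\infty$. By 2), and because $X\geq1$,
$$ 0<\int_{-\infty}^{+\infty}\Re G(i\tau)\,e^{-\tau^2}\,d\tau
\leq\int_{-\infty}^{+\infty}\Re G(i\tau)\,e^{-\tau^2/X^2}\,d\tau\leq\frac{\pi eC}{X}. $$
Neither $C$ nor the first integral depends on $X$, so this is impossible for large $X$.
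\end{demo}

\section{Main result}\label{principal}

It remains to apply the lemma to $f/h$ and to sort the zeros of $f(s)$ by symmetry.

\begin{teor}[Vel\'asquez Casta\~n\'on {\cite[Th\'eor\`eme 4]{vc}}]\label{main}
Let $a\in\re$, and let $h(s)$ be meromorphic on $\ce$ and real on the real axis. Suppose that $h(s)$ has finitely many poles, finitely many zeros in $\sigma>a$, and neither a zero nor a pole on $\sigma=a$. Put
$$ f(s)=h(s)\pm h(2a-s),\qquad F(s)=\frac{h(2a-s)}{h(s)}, $$
and assume that
\begin{enumerate}[\upshape (i)]
\item for every $\eta>0$ there is $\sigma_0>a$ such that $|F(s)|<\eta$ throughout $\sigma\geq\sigma_0$;
\item for all $\eps>0$ and $\sigma_0>a$ there is a sequence $T_n\to+\infty$ such that $|F(s)|<e^{\eps|s|}$ whenever $a\leq\sigma\leq\sigma_0$ and $|\tau|=T_n$.
\end{enumerate}
Then, for every $T>0$,
\begin{equation}\label{bound}
N(T)-N_0(T)\leq N(T)-N_0'(T)\leq B_a,
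\end{equation}
where, with $u_+=\frac12$ and $u_-=1$,
$$ B_a=u_\pm-n_{f,\sigma>a}-\frac{n_{f,a}}{2}+P_{f,\sigma>a}+N_{h,\sigma>a}-P_{h,\sigma>a}. $$
The order $n_{f,a}$ is zero for the sign $+$ and odd for the sign $-$, and $N(T)-N_0(T)$ is a non-negative even integer. With finitely many exceptions, the zeros of $f(s)$ are simple and lie on $\sigma=a$.
\end{teor}

\begin{demo}
Let $g=f/h=1\pm F$. This function has no pole on the critical line. Its poles in $\sigma>a$ are zeros of $h(s)$ or poles of $h(2a-s)$, hence finite in number. Condition (i) with $\eta=1$ gives (B) and shows that $g\not\equiv0$. Condition (ii) with $\eps=1$ and $\sigma_0=a+X$ gives (C), with $T_n^*=T_n$. On the critical line $h(2a-s)=h(\ovl s)=\ovl{h(s)}$, so $|F(s)|=1$. Hence $\Re g\geq0$ there, with equality only at the zeros of $g$, which are isolated. This is (A).

Lemma \ref{key} now gives $N_{g,\sigma>a}+M_g\leq P_{g,\sigma>a}$. Since $f=gh$, the number $N_{f,\sigma>a}$ is finite, $M_f=M_g$, and
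$$ N_{f,\sigma>a}-P_{f,\sigma>a}=(N_{g,\sigma>a}-P_{g,\sigma>a})+(N_{h,\sigma>a}-P_{h,\sigma>a}). $$
Therefore
\begin{equation}\label{basic}
N_{f,\sigma>a}+M_f\leq P_{f,\sigma>a}+N_{h,\sigma>a}-P_{h,\sigma>a}.
\end{equation}
The zeros of $f(s)$, with their orders, are symmetric about the critical line and about the real axis. So (\ref{basic}) shows that only finitely many of them are multiple or off the line.

Let $L$ be the number of zeros of $f(s)$ with $\sigma>a$ and $\tau>0$, and let $M$ be the part of the sum $M_f$ coming from $\tau>0$. By the symmetry about the real axis,
$$ N_{f,\sigma>a}=2L+n_{f,\sigma>a},\qquad M_f=2M+\lfloor n_{f,a}/2\rfloor. $$
By the symmetry about the critical line, $N(T)-N_0(T)$ is an even integer between $0$ and $2L$. Since $m-1\leq2\lfloor m/2\rfloor$ for every integer $m$, we also have $0\leq N_0(T)-N_0'(T)\leq2M$. Adding these bounds, and using (\ref{basic}) together with $\lfloor n_{f,a}/2\rfloor\geq n_{f,a}/2-u_\pm$, we find
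\begin{equation}\label{even}
N(T)-N_0'(T)\leq 2(L+M)=N_{f,\sigma>a}+M_f-n_{f,\sigma>a}-\lfloor n_{f,a}/2\rfloor\leq B_a.
\end{equation}
This proves (\ref{bound}). Finally, for the sign $+$ we have $f(a)=2h(a)\neq0$. For the sign $-$ the function $z\mapsto f(a+z)$ is odd, so $n_{f,a}$ is odd.
\end{demo}

\noindent{\bf Remarks.}
\begin{enumerate}[a)]
\item The proof needs less than (i) and (ii). It is enough that $f\not\equiv0$ and that $F(s)$ satisfy (B) and (C). Polynomials $h(s)$, for which (i) fails, are thus covered without the perturbation used in \cite[\S 5]{vc}.
\item The weight $W(s)$ requires $g(s)$ to have finitely many poles in $\sigma>a$. We make no claim about the separate density theorem of \cite[\S 9]{vc}, in which $h(s)$ may have infinitely many zeros there.
\end{enumerate}

For $B_a<2$, inequality (\ref{bound}) and parity put the non-real zeros on the critical line, but may leave room for one conjugate pair of double zeros. The even integer in the middle of (\ref{even}) excludes this pair.

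\begin{coro}\label{simple}
Under the hypotheses of Theorem \ref{main}, we have $N(T)-N_0'(T)\leq2\lfloor B_a/2\rfloor$ for every $T>0$. In particular, if $B_a<2$, every non-real zero of $f(s)$ is simple and lies on $\sigma=a$.
\end{coro}

\begin{demo}
By (\ref{even}), the integer $L+M$ is at most $\lfloor B_a/2\rfloor$.
\end{demo}

\section{Translates of the Riemann zeta function}\label{translates}

In \cite[\S 7]{vc}, the non-real zeros of the function below are placed on the critical line for all $\alpha>\frac12$. Their simplicity is obtained there for $\alpha\leq\alpha^*\approx6.817$; for larger $\alpha$, a pair of double zeros is not ruled out.

\begin{prop}
For every $\alpha>\frac12$, the non-real zeros of
$$ f(s)=\zeta^*(s+\alpha)-\zeta^*(s-\alpha) $$
are simple and lie on $\sigma=\frac12$.
\end{prop}

\begin{demo}
We compute $B_a$ as in \cite[\S 7]{vc}. Take $a=\frac12$ and $h(s)=\zeta^*(s+\alpha)$, so that $h(1-s)=\zeta^*(s-\alpha)$. The only poles of $\zeta^*(s)$ are simple ones at $0$ and $1$. Since $\frac12+\alpha>1$, the Euler product shows that $h(s)$ has no zero or pole in $\sigma\geq\frac12$, and that $1/\zeta(s+\alpha)$ is bounded there. By Stirling's formula,
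$$ F(s)=O\bigl(|s|^{-\alpha}\,|\zeta(s-\alpha)|\bigr)\qquad(\sigma\geq\tfrac12,\ |s|\to\infty). $$
Now $\zeta(s)$ is bounded for $\sigma\geq2$, and grows at most polynomially as $|\tau|\to\infty$ in any vertical strip \cite[\S 5.1]{titchmarsh}. This gives (i) and (ii).

The poles of $f(s)$ in $\sigma>\frac12$ are $\alpha$ and $1+\alpha$, so $P_{f,\sigma>a}=2$. On the real axis, $f(\sigma)\to-\infty$ as $\sigma$ decreases to $1+\alpha$, whereas $f(\sigma)=h(\sigma)(1-F(\sigma))>0$ for large $\sigma$. Hence $n_{f,\sigma>a}\geq1$. As $n_{f,a}\geq1$, we get $B_a\leq1-1-\frac12+2=\frac32$, and Corollary \ref{simple} applies.
\end{demo}

\section{The case without real symmetry}\label{nosymmetry}

Lemma \ref{key} assumes no symmetry, so $h(s)$ need not be real on the real axis. Put $\ovl h(s)=\ovl{h(\ovl s)}$, and define $\hat N(T)$ and $\hat N_0'(T)$ like $N(T)$ and $N_0'(T)$, with the range $|\tau|<T$. In \cite[\S 13]{vc}, inequality (\ref{complex}) below is stated under stronger growth conditions and with an additional $1$ on the right, and it is asked whether that $1$ can be removed. It can.

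\begin{teor}\label{nonreal}
Let $a\in\re$, and let $h(s)$ be meromorphic on $\ce$, with finitely many poles, finitely many zeros in $\sigma>a$, and neither a zero nor a pole on $\sigma=a$. Suppose that $f(s)=h(s)\pm\ovl h(2a-s)$ is not identically zero, and that $F(s)=\ovl h(2a-s)/h(s)$ satisfies conditions {\upshape(B)} and {\upshape(C)} of Lemma \ref{key}. Then, for every $T>0$,
\begin{equation}\label{complex}
\hat N(T)-\hat N_0'(T)\leq2\bigl(P_{f,\sigma>a}+N_{h,\sigma>a}-P_{h,\sigma>a}\bigr).
\end{equation}
\end{teor}

\begin{demo}
On the critical line $\ovl h(2a-s)=\ovl{h(s)}$, so again $|F(s)|=1$ there. Lemma \ref{key} applies to $g=1\pm F\not\equiv0$, and (\ref{basic}) follows exactly as in Theorem \ref{main}. Since $\ovl{f(2a-\ovl s)}=\pm f(s)$, there are $2N_{f,\sigma>a}$ zeros off the line. A zero of order $m$ on the line contributes at most $m-1\leq2\lfloor m/2\rfloor$ to the left side of (\ref{complex}). That side is therefore at most $2(N_{f,\sigma>a}+M_f)$, and (\ref{basic}) finishes the proof.
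\end{demo}

\noindent{\bf Remark.} Equality can occur in (\ref{complex}). Take $a=0$, the sign $-$, and $h(s)=(s-1)e^s$, a member of the family in \cite[\S 6]{vc}. The right side equals $2$, and $f(s)=2(s\cosh s-\sinh s)$ has a triple zero at the origin.

\end{document}
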